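# Exact Trade-off Between Speed and Entropy Production in Analog Quantum Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least entropy that a continuous-time quantum search must produce in a given time. The oracle is a Hamiltonian that marks one of $N$ items, accompanied by dephasing or by thermal transitions obeying detailed balance. Driving, ancillas, measurements and feedback are unrestricted. We prove a lower bound on entropy production that holds for every $N$ and every running time $\tau$, and we construct schemes that attain it when $N$ and $\tau/N$ are large. The minimum for success probability $p$ is asymptotically $(1-\sqrt{1-p})^2N/(\mu\tau)$, where $\mu$ is an explicit rate set by the oracle. The optimum path is unique, and it is not a geodesic of the Fisher metric. For a dephasing oracle, unitarily driven pure states exceed the minimum by at least a logarithmic factor. Testing one item at a time costs only a constant factor more, and that factor is at least four.

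## I. Introduction

Information geometry offers a natural language for comparing the speed of a quantum search [1,2] with its thermodynamic cost. In Ref. [3], Cafaro and Alsing assigned a Fisher metric to the transition probabilities of four resonantly driven $\mathrm{su}(2;\mathbb C)$ models of analog search. Along the geodesics, they found that a higher entropic speed comes with a higher entropy production rate. The analysis was later extended to off-resonance driving and to measures of complexity and efficiency [4–6]. In these works the evolution is unitary and entropy production is identified with the Fisher action, so its rate equals the squared speed by definition. The database size does not enter, and only selected schemes are compared.

Other costs of searching have also been studied. In Ref. [7], Perlner and Liu estimated, within a Brownian model, that Grover search and classical search both consume energy of order $N/\tau$. In Ref. [8], Riedinger bounded the work that must be supplied to a closed autonomous search machine. For the dephasing oracle of Ref. [9], Temme [10] proved that every drive needs a time proportional to $N$, extending a result of Regev and Schiff [11]. Optimal times for discriminating Lindbladians were studied in Ref. [12]. Absorption events can be traded against time in interaction-free measurement [13] and in bomb query complexity [14]. None of these results determines the entropy that a search must produce.

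Thermodynamic speed limits do constrain the entropy production of open systems [15–17]. The closest to our setting is that of Nakajima and Utsumi [16], who compared a dissipative evolution with its unitary counterpart. These bounds involve the activity or mobility of the dissipative evolution itself. In a search, that evolution concentrates on the marked item, so its activity need not be small in $1/N$.

In this paper, we derive a speed limit that involves only the weight placed on the marked item by the *oracle-free* evolution, and we show that it is attained. Our main result is

$$
\Sigma_{\min}=(1+o(1))\,\ell^2\,\frac{\tau_*}{\tau},\qquad \ell=1-\sqrt{1-p},\qquad \tau_*=\frac N\mu , \tag{1}
$$

as $N\to\infty$ and $\tau/\tau_*\to\infty$. Here $\Sigma_{\min}$ is the physical entropy production, minimized over all search schemes. The trade-off of Ref. [3] thus becomes a law for every scheme, with its dependence on $N$ and its exact coefficient. To our knowledge, neither direction of Eq. (1) was previously known.

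Section II collects the geometric tools. Section III defines the models and solves a two-level problem needed later. Section IV proves the lower bound, constructs the optimum schemes and treats several examples. Section V contains our conclusions.

## II. Information geometric preliminaries

This section fixes notation and states the published facts that we use. We set $\hbar=k_B=1$, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

### A. Fisher information and affinity

A path with failure probability $u(t)$ and success probability $1-u(t)$ has Fisher information

$$
\mathcal F=\frac{\dot u^2}{u}+\frac{\dot u^2}{1-u}. \tag{2}
$$

Its geodesics are $u=\cos^2\chi$ with $\chi$ linear in time.

For positive operators, the affinity is $A(\rho,\sigma)=\operatorname{Tr}\sqrt\rho\sqrt\sigma$. Every quantum channel $\Phi$ satisfies [18]

$$
A(\Phi\rho,\Phi\sigma)\ge A(\rho,\sigma). \tag{3}
$$

For a projector $P$, with $Q=1-P$, the Wigner–Yanase skew information is $I(\sigma,P)=\|P\sqrt\sigma\,Q\|^2$. It is convex in $\sigma$ [19]. On a pure state it equals $q(1-q)$, where $q=\operatorname{Tr}P\sigma$.

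### B. Entropy production and thermodynamic length

Let $D$ denote relative entropy. A channel $\Phi$ that leaves a full-rank Gibbs state $\Omega$ invariant produces the entropy

$$
D(\rho\|\Omega)-D(\Phi\rho\|\Omega)\ge0. \tag{4}
$$

For a Lindblad generator, the corresponding rate is Spohn's entropy production rate [20]. In slow processes, the least entropy production typically has the form of a squared thermodynamic length divided by the duration [21]. Equation (1) identifies this length, for search, as $\ell\sqrt{\tau_*}$.

## III. The thermal oracle Hamiltonian models

We now specify the oracles and the allowed schemes, and compute a transition probability.

### A. Oracles and search schemes

The register has item states $|1\rangle,\dots,|N\rangle$ and an idle state that is never marked. Let $P_w=|w\rangle\langle w|$. The oracle also has $d$ internal levels $\alpha=0,\dots,d-1$, with a full-rank Gibbs state $\omega=\sum_\alpha\omega_\alpha|\alpha\rangle\langle\alpha|$. When item $w$ is marked, the oracle acts as

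$$
\mathcal L_w\rho=-iE[P_w,\rho]+\sum_\kappa\Big(L_\kappa\rho L_\kappa^\dagger-\tfrac12\{L_\kappa^\dagger L_\kappa,\rho\}\Big),\qquad
L_{(\beta,\alpha)}=\sqrt{R_{\beta\alpha}}\;P_w\otimes|\beta\rangle\langle\alpha| , \tag{5}
$$

with $E\ge0$. The rates connect all levels and obey detailed balance, $R_{\beta\alpha}\omega_\alpha=R_{\alpha\beta}\omega_\beta$. We assume $\gamma_\alpha=\sum_\beta R_{\beta\alpha}>0$ and define

$$
\mu=\max_\alpha\Big(\frac{E^2}{\gamma_\alpha}+\frac{\gamma_\alpha}{4}\Big),\qquad \tau_*=\frac N\mu,\qquad y=\frac{\tau}{\tau_*}. \tag{6}
$$

The levels are labeled so that the maximum occurs at $\alpha=0$. The case $d=1$, $R_{00}=\gamma$ is the dephasing oracle of Refs. [9,10].

A *scheme* may use any finite-dimensional ancilla. It starts from a state independent of $w$ and evolves by

$$
\dot\rho_w=\mathcal L_w\rho_w+\mathcal C_t\rho_w,\qquad 0\le t\le\tau, \tag{7}
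$$

where $\mathcal C_t$ is any piecewise continuous Lindblad generator independent of $w$. Finitely many channels independent of $w$ may be inserted. As usual in oracle models, these take no oracle time. A final measurement returns an item, and $p$ is the probability that it returns $w$, averaged over $w$.

We write $\sigma(t)$ for the state obtained from the same scheme with $\mathcal L_w$ removed. A bar denotes the uniform average over $w$, and identity factors are suppressed. The entropy produced at the oracle is

$$
\Sigma=\int_0^\tau\bar r\,dt,\qquad r_w=-\operatorname{Tr}\big[(\mathcal L_w\rho_w)(\ln\rho_w-\ln\omega)\big]\in[0,\infty]. \tag{8}
$$

We call a scheme *thermal* if its controls consist of a driving Hamiltonian and of channels of the type in Eq. (4). Its total entropy production $\Sigma^{\rm tot}\ge\Sigma$ includes the contributions of those channels. Our lower bound concerns $\Sigma$ and our upper bound concerns $\Sigma^{\rm tot}$, so the result holds for either accounting. As in Ref. [3], the cost is that of the transfer, and excludes state preparation and readout.

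### B. The su(2) transition probability

Consider a group of $n\ge2$ items containing $w$, with uniform superposition $|s\rangle$. Put $x=n^{-1/2}$ and $x'=\sqrt{1-x^2}$. Define unit vectors $|w_\perp\rangle$ and $|f\rangle$ by

$$
|s\rangle=x|w\rangle+x'|w_\perp\rangle,\qquad |w\rangle=x|s\rangle+x'|f\rangle .
$$

Apply the drive $\Delta|s,0\rangle\langle s,0|$. In the basis $|w,0\rangle,|w_\perp,0\rangle$, the total Hamiltonian is, up to a constant,

$$
\Delta xx'\,\sigma_x+\tfrac12\big[E-\Delta(1-2x^2)\big]\sigma_z . \tag{9}
$$

Set $|f_0\rangle=|f,0\rangle$, and $|f_\alpha\rangle=|w,\alpha\rangle$ for $\alpha\ne0$. A state that starts in $|s,0\rangle$ remains block diagonal in $\alpha$ and supported on the span of $|s,0\rangle$ and the $|f_\alpha\rangle$. Let $\eta_\alpha$ be the population of $|f_\alpha\rangle$ at time $t_0>0$, and let $\eta=\sum_\alpha\eta_\alpha$. Each $\eta_\alpha$ is positive, because there is a positive probability that the last jump lands on $|w,\alpha\rangle$ just before $t_0$.

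**Lemma 1.** For each $\varepsilon\in(0,1)$ there are $\Delta$, $t_0$ and $n>1/\varepsilon$, depending only on $\varepsilon$ and the oracle parameters, such that

$$
\eta\ge(1-\varepsilon)\,\frac{4\mu t_0}{n}. \tag{10}
$$

*Proof.* Let $W=n\operatorname{Tr}P_w\rho$ and $Z=\sqrt n\,\langle w,0|\rho|w_\perp,0\rangle$, so that $W(0)=1$ and $Z(0)=x'$. Equations (5) and (9) give

$$
\dot W=-2\Delta x'\operatorname{Im}Z,\qquad
\dot Z=-\Big[\frac{\gamma_0}2+iE-i\Delta(1-2x^2)\Big]Z-i\Delta x'\Big(1-\frac{\vartheta W}{n}\Big). \tag{11}
$$

Here $1\le\vartheta(t)\le2$, because $|w_\perp,0\rangle$ has population $1-W/n$ and $|w,0\rangle$ has population at most $W/n$.

Let $n\to\infty$ at fixed $\Delta$ and $t_0$. By Gronwall's inequality, the solutions converge to those of

$$
\dot W=-2\Delta\operatorname{Im}Z,\qquad \dot Z=-[\gamma_0/2+i(E-\Delta)]Z-i\Delta .
$$

Moreover, $n\eta=n(1-\langle s,0|\rho|s,0\rangle)$ converges to $1+W(t_0)-2\operatorname{Re}Z(t_0)$. The limiting $Z$ relaxes exponentially to $-i\Delta/[\gamma_0/2+i(E-\Delta)]$. Hence

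$$
\lim_{t_0\to\infty}\lim_{n\to\infty}\frac{n\eta}{t_0}=\frac{\gamma_0\Delta^2}{\gamma_0^2/4+(E-\Delta)^2}. \tag{12}
$$

For $E>0$, the right side equals $4\mu$ at the detuned value $\Delta=E+\gamma_0^2/(4E)$. For $E=0$, it tends to $4\mu$ as $\Delta\to\infty$. ∎

## IV. Optimum paths, entropic speed, and entropy production rate

We first associate a path with every scheme and bound its speed. We then construct schemes that saturate the bound, and close with examples.

### A. From quantum evolutions to affinity paths

Let $A_w(t)=A(\rho_w(t),\sigma(t))$ and $q_w(t)=\operatorname{Tr}P_w\sigma(t)$. Comparison with the oracle-free evolution goes back to Ref. [2]. The advantage of the affinity is that its decrease is controlled by entropy production.

**Lemma 2.** Every scheme satisfies, for $t_1<t_2$,

$$
A_w(t_1)-A_w(t_2)\le\int_{t_1}^{t_2}\sqrt{\mu\,r_w\,q_w}\;dt. \tag{13}
$$

If $d=1$, then $q_w$ may be replaced by $I(\sigma,P_w)$.

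*Proof.* Drop the index $w$, and put $X=\sqrt\rho$ and $Y=\sqrt\sigma$. For $\kappa=(\beta,\alpha)$, let $\bar\kappa=(\alpha,\beta)$ and $\lambda_\kappa=\sqrt{\omega_\alpha/\omega_\beta}$. Detailed balance gives $L_{\bar\kappa}=\lambda_\kappa L_\kappa^\dagger$, and therefore

$$
G:=\sum_\kappa L_\kappa^\dagger L_\kappa=\sum_\kappa\lambda_\kappa^2L_\kappa L_\kappa^\dagger .
$$

With $C_\kappa(X)=L_\kappa X-\lambda_\kappa XL_\kappa$, define the positive semidefinite form

$$
\mathcal E(Y,X)=\tfrac12\sum_\kappa\operatorname{Re}\operatorname{Tr}C_\kappa(Y)^\dagger C_\kappa(X)
=\tfrac12\operatorname{Tr}Y\{G,X\}-\sum_\kappa\lambda_\kappa\operatorname{Tr}YL_\kappa XL_\kappa^\dagger . \tag{14}
$$

*Step 1: entropy production controls $\mathcal E$.* In an eigenbasis of $\rho$, with eigenvalues $\rho_i$, set

$$
J=|\langle i'|L_\kappa|i\rangle|^2\rho_i,\qquad \tilde J=\lambda_\kappa^2|\langle i'|L_\kappa|i\rangle|^2\rho_{i'} .
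$$

The substitution $(\kappa,i,i')\to(\bar\kappa,i',i)$ exchanges $J$ and $\tilde J$. Summing over all three indices, and using $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, we obtain

$$
r=\tfrac12\sum(J-\tilde J)\ln\frac J{\tilde J}\ \ge\ 2\sum\big(\sqrt J-\sqrt{\tilde J}\big)^2=4\,\mathcal E(X,X). \tag{15}
$$

This is the known $L_1$-regularity inequality for detailed-balance generators [22].

*Step 2: the motion of $\sqrt\rho$.* Suppose for now that $\rho,\sigma>0$. By Eq. (3), the control terms make a nonnegative contribution to $\dot A$. The oracle contributes $\operatorname{Tr}YX'$, where $X'$ solves $\{X,X'\}=\mathcal L\rho$. Define

$$
\hat{\mathcal L}X=-iE[P,X]+\sum_\kappa\lambda_\kappa L_\kappa XL_\kappa^\dagger-\tfrac12\{G,X\}.
$$

Direct expansion, using both expressions for $G$, gives

$$
\{X,\,X'-\hat{\mathcal L}X\}=\sum_\kappa C_\kappa(X)C_\kappa(X)^\dagger\ge0. \tag{16}
$$

The solution of $\{X,T\}=B$ is $T=\int_0^\infty e^{-sX}Be^{-sX}ds$, which is positive when $B$ is. Thus $X'\ge\hat{\mathcal L}X$. Since $Y\ge0$, it follows that $-\dot A\le-\operatorname{Tr}Y\hat{\mathcal L}X$.

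*Step 3: only the marked rows of $Y$ matter.* Write $X_1=PXP$ and $X_2=PXQ$, and likewise for $Y$. Since $L_\kappa=PL_\kappa P$,

$$
-\operatorname{Tr}Y\hat{\mathcal L}X=\mathcal E(Y_1,X_1)+2\operatorname{Re}\operatorname{Tr}\big[Y_2^\dagger(iE+G/2)X_2\big], \tag{17}
$$

$$
\mathcal E(X,X)=\mathcal E(X_1,X_1)+\|G^{1/2}X_2\|^2 .
$$

On the range of $P$, the eigenvalues of $G$ are the $\gamma_\alpha$. There we have $E^2+G^2/4\le\mu G$ and $G\le4\mu$. Since $Y_1\ge0$, Eq. (14) gives

$$
\mathcal E(Y_1,Y_1)\le\operatorname{Tr}GY_1^2\le4\mu\|Y_1\|^2 .
$$

Two applications of the Cauchy–Schwarz inequality, together with $\|Y_1\|^2+\|Y_2\|^2=q$, now yield

$$
-\dot A\le2\sqrt\mu\Big(\|Y_1\|\sqrt{\mathcal E(X_1,X_1)}+\|Y_2\|\,\|G^{1/2}X_2\|\Big)\le2\sqrt{\mu\,q\,\mathcal E(X,X)}. \tag{18}
$$

If $d=1$, then $C_\kappa(X_1)=0$. In that case only $\|Y_2\|^2=I(\sigma,P)$ appears.

*Step 4: singular states.* Apply Steps 2 and 3 to $\rho+\delta\mathbb 1$ and $\sigma+\delta\mathbb 1$. These operators obey the equations of motion up to terms of order $\delta$. The gradient of $A$ at them is $O(\delta^{-1/2})$, so Eq. (18) holds with a uniform error $O(\sqrt\delta)$.

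Integrate between consecutive inserted channels, let $\delta\to0$, and then apply Eq. (15). The inserted channels cannot decrease $A$, by Eq. (3). ∎

**Theorem 1.** Every scheme satisfies

$$
\int_{t_1}^{t_2}\bar r\,dt\ \ge\ \tau_*\,\frac{\big[\bar A(t_1)-\bar A(t_2)\big]_+^2}{t_2-t_1}, \tag{19}
$$

where $[\cdot]_+$ is the positive part. Suppose that its success probability is at least $p\ge1/N$, and let

$$
\ell_N=1-\sqrt{p/N}-\sqrt{(1-p)(1-1/N)} .
$$

Then, for every $0<t<\tau$,

$$
\frac{\Sigma\,\tau}{\tau_*}\ \ge\ \ell_N^2+\Big(1-\bar A(t)-\ell_N\frac t\tau\Big)^2\ \ge\ \ell_N^2. \tag{20}
$$

*Proof.* Average Eq. (13) over $w$ and apply the Cauchy–Schwarz inequality. Since $\sum_wq_w\le1$, this gives Eq. (19).

Let $p_w$ and $o_w$ be the probabilities of the answer $w$ in the states $\rho_w(\tau)$ and $\sigma(\tau)$. By Eq. (3),

$$
A_w(\tau)\le\sqrt{p_wo_w}+\sqrt{(1-p_w)(1-o_w)} .
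$$

We have $\bar o=1/N$ and $\bar p\ge p$. Averaging gives $\bar A(\tau)\le\sqrt{\bar p/N}+\sqrt{(1-\bar p)(1-1/N)}$. This expression decreases for $\bar p\ge1/N$, so $\bar A(\tau)\le1-\ell_N$.

Put $\xi=t/\tau$ and $h=1-\bar A(t)\ge0$. Since $\bar A(0)=1$, applying Eq. (19) on $[0,t]$ and $[t,\tau]$ gives

$$
y\Sigma\ge\frac{h^2}{\xi}+\frac{[\ell_N-h]_+^2}{1-\xi}.
$$

If $h\le\ell_N$, the right side equals $\ell_N^2+(h-\ell_N\xi)^2/[\xi(1-\xi)]$. If $h>\ell_N$, it equals $(h-\ell_N\xi)^2/\xi+2h\ell_N-\ell_N^2\xi$. Both expressions are at least $\ell_N^2+(h-\ell_N\xi)^2$. ∎

Wherever $\bar A$ is differentiable, define the entropic speed by $v=[-d\bar A/dt]_+$. Equation (19) then says that, for almost every such time,

$$
\bar r\ge\tau_*v^2 .
$$

This is the counterpart, for physical entropy production, of the identity $r_{\rm E}=v_{\rm E}^2$ in Ref. [3].

### B. Optimum paths

Let $\Sigma_{\min}$ be the infimum of $\Sigma$ over schemes with running time at most $\tau$ and success probability at least $p$.

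**Theorem 2.** Fix the oracle parameters and $p\in(0,1)$. Equation (1) holds as $N\to\infty$ and $y\to\infty$, at any relative rate. It also holds for the infimum of $\Sigma^{\rm tot}$ over thermal schemes. The optimum is approached within any fixed factor greater than one by schemes that superpose only a bounded number of items.

The construction keeps the oracle close to equilibrium. It probes many small groups in an incoherent mixture, so that each probe state has little weight. A small part of the probability that has already found $w$ then suffices to balance the relevant probe state. A slight imbalance drives the transfer almost reversibly.

*Proof.* The lower bound follows from Eq. (20), since $\ell_N\to\ell$. For the upper bound, fix $0<\varepsilon<1-p$ and take $\Delta,t_0,n$ from Lemma 1.

*States.* Divide the items into $m=\lceil N/n\rceil$ groups of size $n$, padding with unmarked dummy items. Introduce a flag with values "on" and "off". Dummy items and "off" states are held in the ancilla with the register idle. The oracle therefore acts only on item $w$ with the flag on.

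Let $|s_g\rangle$ be the uniform superposition over group $g$, and set

$$
\Pi=\sum_g|s_g,0\rangle\langle s_g,0|,\qquad \Pi_0=|0\rangle\langle0|-\Pi,\qquad \Pi_\alpha=|\alpha\rangle\langle\alpha|\quad(\alpha\neq0).
$$

These projectors do not depend on $w$, and $|f_\alpha\rangle$ lies in the range of $\Pi_\alpha$. Define

$$
\theta_\alpha=\frac{\omega_\alpha}{\omega_0},\qquad \varphi_\alpha=\frac{\eta_\alpha}{\eta},\qquad c=\min_\alpha\frac{\varphi_\alpha}{\theta_\alpha}\in(0,1].
$$

The constant $c$ is independent of $N$ and $\tau$. We use the states

$$
\rho(u,a,b)=\Pi\otimes\operatorname{diag}\Big(a,\ \frac um-a\Big)+\sum_\alpha|f_\alpha\rangle\langle f_\alpha|\otimes\operatorname{diag}\big(b\theta_\alpha,\ (1-u)\varphi_\alpha-b\theta_\alpha\big), \tag{21}
$$

where the two diagonal entries refer to "on" and "off". A triple $(u,a,b)$ is *admissible* if

$$
0<b<a<u/m,\qquad b<c(1-u). \tag{22}
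$$

The initial state has $u=1$, $b=0$ and $0<a<1/m$, and is independent of $w$.

*One round.* Each round has three steps.

(i) Run the oracle for a time $t_0$ with the drive $\Delta\,\Pi\otimes|{\rm on}\rangle\langle{\rm on}|$.

(ii) Remove the coherences between the block $\Pi\otimes|{\rm on}\rangle\langle{\rm on}|$ and its complement. Within that block, replace the state by the maximally mixed state of the same weight.

(iii) Within each of the blocks $\Pi,\Pi_0,\dots,\Pi_{d-1}$, change the flag distribution to the one required for the next round.

Only the "on" part of the marked group evolves in step (i). Since $|s,0\rangle$ and $|f_0\rangle$ span the same plane as $|w_\perp,0\rangle$ and $|w,0\rangle$, this part equals

$$
(a-b)\,|s,0\rangle\langle s,0|+b\Big(|w_\perp,0\rangle\langle w_\perp,0|+|w\rangle\langle w|\otimes\frac{\omega}{\omega_0}\Big).
$$

The operator in large parentheses is stationary. Steps (i) and (ii) therefore transfer the probability

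$$
j=\eta(a-b)
$$

from the block $\Pi$ to the states $|f_\alpha\rangle$, in the proportions $\varphi_\alpha$. They send $u$ to $u-j$ and preserve the form (21), apart from the flag distributions.

Both steps leave $\omega$ invariant. If they map $\rho$ to $\rho'$, the entropy produced is

$$
D(\rho\|\omega)-D(\rho'\|\omega)\le\operatorname{Tr}(\rho-\rho')(\ln\rho-\ln\omega)=j\ln\frac ab\le\frac{j^2}{\eta b}. \tag{23}
$$

The first inequality is $D(\rho'\|\rho)\ge0$.

In the first round $b=0$, and we argue separately. By convexity, the block $\Pi$ contributes at most $j[1+\ln(a/\omega_0)]$. The newly populated states contribute

$$
-\sum_\alpha j\varphi_\alpha\ln\frac{j\varphi_\alpha}{\omega_\alpha}\le-j\ln\frac{jc}{\omega_0}.
$$

The first round thus produces at most $j[1-\ln(c\eta)]\le j/(c\eta)$.

Step (iii) is a standard step-equilibration process [23]. An elementary step dephases the blocks and replaces the flag in each block by a prescribed full-rank diagonal state. Such a channel has a full-rank invariant Gibbs state. By Eq. (4), it produces the block-averaged relative entropy between the old and new flag distributions.

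By Eq. (22), the target distributions have full rank. Reaching them in $M$ equal steps therefore produces $O(M^{-1}\ln M)$. All these distributions are independent of $w$, and no oracle time is used. We choose $M$ so large that step (iii) contributes at most $1/(my)$ over all rounds together.

*Schedule.* Use $K=\lfloor\tau/t_0\rfloor$ rounds. Put $K_1=\lceil K/m\rceil$, $K_2=K-K_1$ and $\Lambda=\eta K/m$. In the limit considered, $m\to\infty$ and $K_2/K\to1$. By Eq. (10),

$$
\Lambda\ge\big[4(1-\varepsilon)-o(1)\big]\,y\ \to\ \infty .
$$

We prescribe a sequence $u_k$, set $j_k=u_k-u_{k+1}$, and require $a_k-b_k=j_k/\eta$.

The first $K_1$ rounds build up the balancing population. Take

$$
1-u_k=\frac{k^2}{cmK_1^2}\quad(0\le k\le K_1),\qquad b_k=\frac{c(1-u_k)}4\quad(0\le k<K_1).
$$

Then $j_k=(2k+1)/(cmK_1^2)$. Since $\eta K_1\ge\Lambda$, for large $m$ and $\Lambda$ we have

$$
ma_k\le\frac14+\frac2{c\Lambda}<1-\frac1{cm}\le u_k .
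$$

Thus the rounds with $k\ge1$ are admissible. By Eq. (23) and the first-round estimate, each round produces at most $36/(c^2\eta mK_1^2)$. The first stage therefore produces

$$
\Sigma_{\rm I}\le\frac{36}{c^2m\Lambda}=o(1/y). \tag{24}
$$

In the remaining $K_2$ rounds, let $\sqrt{u_k}$ decrease in equal steps $\delta$ from $\sqrt{1-1/(cm)}$ to $\sqrt{u_f}$, where

$$
u_f=1-\frac{p}{1-1/n}>0 .
$$

Then $\delta\le(1-\sqrt{u_f})/K_2$ and $j_k\le2\delta\sqrt{u_k}$. Take $a_k=(1-1/m)\,u_k/m$. Since

$$
\frac{mj_k}{\eta u_k}\le\frac{2m}{\eta K_2\sqrt{u_f}}=O(1/\Lambda),
$$

we have $b_k=(1-o(1))\,u_k/m$, uniformly in $k$. Also $b_k<1/m\le c(1-u_k)$, so these rounds are admissible. Equation (23) gives

$$
\Sigma_{\rm II}\le(1+o(1))\,\frac{4K_2\delta^2m}{\eta}\le(1+o(1))\,\frac{4(1-\sqrt{u_f})^2}{\Lambda}. \tag{25}
$$

Omit step (iii) in the last round and measure the item label. Each $|f_\alpha\rangle$ returns $w$ with probability at least $1-1/n$. The success probability is therefore at least $(1-u_f)(1-1/n)=p$, for every $w$. Equations (24) and (25) give

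$$
\limsup\ y\,\Sigma^{\rm tot}\le\frac{(1-\sqrt{u_f})^2}{1-\varepsilon}.
$$

The right side tends to $\ell^2$ as $\varepsilon\to0$. For each fixed $\varepsilon$, the group size $n$ is independent of $N$ and $\tau$. ∎

Equation (20) now identifies the optimum path. Every asymptotically optimal sequence of schemes satisfies, uniformly in $t$,

$$
\bar A(t)=1-\ell\,t/\tau+o(1).
$$

The optimum path is thus unique and has constant entropic speed $\ell/\tau$.

### C. Illustrative examples

#### 1. Dephasing and finite-temperature oracles

For the dephasing oracle, Eq. (1) reads

$$
\Sigma_{\min}\sim\frac{4\gamma N\,(1-\sqrt{1-p})^2}{(4E^2+\gamma^2)\,\tau}.
$$

The scale $\tau_*$ is the one that appears, up to a numerical factor, in Temme's bound on the running time [10]. Equation (1) shows that it also fixes the dissipation at much longer times.

For two internal levels with upward rate $\gamma_\uparrow$ and downward rate $\gamma_\downarrow>\gamma_\uparrow$, the maximum in Eq. (6) occurs at the ground level exactly when $4E^2\ge\gamma_\uparrow\gamma_\downarrow$. Below this threshold, the optimum scheme of Sec. IV B probes the excited level.

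#### 2. Fisher geodesics

At the start of each round, the $\Pi$ block of the state (21) equals $u\sigma$. Hence $A_w=\sqrt u$, and the optimum rate is

$$
\tau_*v^2=\frac{\tau_*}{4}\,\frac{\dot u^2}{u}.
$$

Only the failure term of the Fisher information (2) contributes to the least dissipation.

The Fisher geodesic $u=\cos^2(\phi t/\tau)$, with $\sin^2\phi=p$, corresponds to $\bar A=\cos(\phi t/\tau)$. Summing Eq. (19) over fine partitions shows that any scheme with this affinity path satisfies

$$
y\Sigma\ge\tfrac12\,\phi\,(\phi-\sin\phi\cos\phi).
$$

This is strictly larger than $\ell^2=(1-\cos\phi)^2$. The ratio tends to $\pi^2/8$ as $p\to1$.

#### 3. Unitarily driven pure states

The schemes of Ref. [3] start from a pure state and use Hamiltonian control alone. With a dephasing oracle, no scheme of this kind can achieve the $1/\tau$ law, even with ancillas.

**Proposition 3.** Let $d=1$, $p\ge1/N$ and $y\ge2$. A scheme with a pure initial state and purely Hamiltonian control satisfies

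$$
\Sigma\ge\frac{\ell_N^2}{6}\,\frac{\ln y}{y}.
$$

*Proof.* Here $\sigma=|\psi\rangle\langle\psi|$, and $\Sigma$ is the average von Neumann entropy $S$ of $\rho_w(\tau)$. We have $\mathcal L_w\rho=-zP_w\rho Q_w-z^*Q_w\rho P_w$, where $z=\gamma/2+iE$ and $|z|^2=\mu\gamma$. As in Ref. [10], it follows that

$$
\frac{d}{dt}\operatorname{Tr}\rho_w^2=-2\gamma\|P_w\rho_wQ_w\|^2,\qquad
-\frac d{dt}\langle\psi|\rho_w|\psi\rangle\le2|z|\sqrt{q_w}\,\|P_w\rho_wQ_w\| .
$$

Let $1-\epsilon_w$ be the largest eigenvalue of $\rho_w(\tau)$, and let $\nu_w=\mu\int_0^\tau q_w\,dt$. Then $\bar\nu\le y$. The total loss of purity is at most $2\epsilon_w$, so the Cauchy–Schwarz inequality gives

$$
h_w:=1-\langle\psi(\tau)|\rho_w(\tau)|\psi(\tau)\rangle\le2\sqrt{\epsilon_w\nu_w}.
$$

Put $\epsilon'_w=\min(\epsilon_w,1/y)$. Since $h_w\le1$, we have $h_w\le2\sqrt{\epsilon_w'\nu_w}+y\epsilon'_w$.

Let $H_2$ be the binary entropy. Then

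$$
S(\rho_w(\tau))\ge H_2\big(\min(\epsilon_w,\tfrac12)\big)\ge H_2(\epsilon'_w)\ge\epsilon'_w\ln y .
$$

Averaging gives $\bar h\le2\sqrt\zeta+\zeta$, where $\zeta=y\Sigma/\ln y$. On the other hand, $\sqrt{\rho_w}\ge\rho_w$ implies $\bar h\ge1-\bar A(\tau)\ge\ell_N$. Therefore

$$
\sqrt\zeta\ge\sqrt{1+\ell_N}-1\ge(\sqrt2-1)\,\ell_N ,
$$

and $(\sqrt2-1)^2>1/6$. ∎

#### 4. Testing one item at a time

Again let $d=1$. We say that a scheme tests one item at a time if $\sigma(t)$ is always a mixture of pure states, each annihilated by all but at most one $P_w$. Interference with the idle state is allowed.

Convexity of the skew information then gives $\sum_wI(\sigma,P_w)\le1/4$. Using the last statement of Lemma 2 in the proof of Theorem 1, we obtain

$$
\Sigma\,\tau\ge4\,\tau_*\ell_N^2 .
$$

Conversely, run the construction of Theorem 2 with $m=N$, $n=2$ and $\Delta=0$, pairing each item with a dummy. This scheme tests one item at a time, and

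$$
\eta=\tfrac12\big(1-\operatorname{Re}e^{-zt_0}\big)>0 .
$$

The group label identifies the item, so we may take $u_f=1-p$. Equations (24) and (25) give

$$
\Sigma^{\rm tot}\le(4+o(1))\,\ell^2\,\frac{Nt_0}{\eta\,\tau}.
$$

If $E=0$, then $\eta/t_0\to\gamma/4=\mu$ as $t_0\to0$, and the factor four is exact.

Superposition over items therefore lowers the least dissipation by a factor of at least four, but leaves its scaling $N/\tau$ unchanged. For the present model, this proves an analog of the conclusion reached by estimation in Ref. [7]. Table I summarizes the comparison.

| Class of schemes | Oracle | Least $\Sigma\tau/\tau_*$ for large $N$ and $y$ |
|---|---|---|
| unrestricted, or thermal | any $d$ | exactly $\ell^2$ |
| Fisher geodesic affinity path | any $d$ | at least $\phi(\phi-\sin\phi\cos\phi)/2$ |
| one item at a time | $d=1$ | bounded, and at least $4\ell^2$; equality if $E=0$ |
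| pure state, Hamiltonian control | $d=1$ | at least $(\ell^2/6)\ln y$ |

*Table I. Leading-order trade-off between running time and entropy production.*

## V. Conclusions

We have determined the asymptotic trade-off between speed and entropy production for analog quantum search with a dephasing or thermal oracle. Every scheme obeys $\Sigma\tau\ge\tau_*\ell_N^2$. Explicit thermal schemes attain this bound asymptotically, even when the entropy produced by their controls is counted. Along the unique optimum path, the affinity with the oracle-free state decreases linearly in time. For a dephasing oracle, this optimum cannot be reached by Hamiltonian driving of a pure state.

The lower bounds hold at finite $N$ and $\tau$, but sharpness is proved only in the joint limit of Theorem 2. The construction also assumes that oracle-independent operations can be made arbitrarily fast. The exact minimum at finite $\tau/\tau_*$, the best bound for unitarily driven pure states, and the effect of a finite control speed remain open.
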